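\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PA}{\mathcal{PA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of Asymmetry in\\[3pt] Preferential Attachment Graphs}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The symmetries of a random graph affect how many bits are needed to describe
its structure. For preferential attachment graphs on $n$ vertices, in which
each new vertex brings $m\ge 3$ edges, \L{}uczak, Magner and Szpankowski proved
that a nontrivial automorphism exists with probability $O(n^{-\delta})$ for some
$\delta>0$. We give a short, self-contained proof, which also shows that every
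$\delta<1/2$ works. It consists of one union bound and two estimates on degrees.
The first is a standard upper tail bound. The second says that the largest point
probability of the degrees of two given vertices shrinks at each step of the
process, and it replaces most of the original argument.
\end{abstract}

\section{Introduction}

The automorphism group of a random graph enters both the enumeration of
unlabeled graphs and their compression. For instance, the number of bits saved by
discarding the labels of an Erd\H{o}s--R\'enyi graph depends on the size of this
group \cite{ChoiSzpankowski}. To carry such results over to growing networks, one
needs to know the symmetries of the \emph{preferential attachment} graph
\cite{BarabasiAlbert}, where each arriving vertex sends $m$ edges to older
vertices, selected in proportion to their degrees.

Magner, Janson, Kollias and Szpankowski \cite{MJKS} showed that this graph is
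symmetric with high probability for $m=1$, and with probability bounded away from
zero for $m=2$. They conjectured asymmetry for $m\ge3$. The conjecture was proved
by \L{}uczak, Magner and Szpankowski \cite{LMS}, who applied it to estimate the
structural entropy of the model. Theirs is the only earlier proof we know of,
and the purpose of this paper is to give a simpler one.

The proof in \cite{LMS} separates early vertices from late ones. It shows that no
two late vertices choose the same neighbors, using a known bound on edge
probabilities and a negative correlation inequality. It then shows that each
early vertex has a degree shared by no other vertex. This second step is the long
one. It takes an upper tail bound, two successive lower tail bounds, a local
binomial approximation over the last $n^{0.6}$ steps, and a hierarchy of cutoffs.

From \cite{LMS} we keep the idea of examining the oldest vertex moved by an
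automorphism, the sum over the possible common neighbors of two vertices, and the
use of degrees to tell vertices apart. We make two changes. First, that oldest
vertex and its image have the same choices \emph{and} the same final degree, and
we bound the probability of the two coincidences together. There is then no need
to distinguish early from late vertices, or to show that any degree is unique.
Second, we bound the probability of equal degrees directly from the one-step
recursion for their joint distribution. The coefficients of this recursion sum to
less than $1$, by an amount that is essentially independent of the degrees. So no
lower bound on the growth of degrees is needed, and no approximation of their
distribution.

Asymmetry of random graphs was first studied by Erd\H{o}s and R\'enyi
\cite{ErdosRenyi}. It was later established for random regular graphs
\cite{Bollobas,KSV}, for graphs with prescribed degrees \cite{BGS}, and for
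small-world graphs \cite{KLPS}, in suitable ranges of the parameters. The limiting
laws of the degrees of early vertices are also well understood in related
preferential attachment models; see \cite{PRR,Pittel}. Our proof uses none of
these results.

Section~\ref{sec-main} defines the model and states the theorem.
Section~\ref{sec-degrees} proves the two degree estimates, and
Section~\ref{sec-proof} deduces the theorem from them.

\section{Main Results}
\label{sec-main}

An \emph{automorphism} of a multigraph $G$ is a permutation $\sigma$ of its
vertices such that, for all $v$ and $w$ (possibly equal), as many edges join
$\sigma(v)$ to $\sigma(w)$ as join $v$ to $w$. The automorphisms form a group
$\Aut(G)$, and $G$ is \emph{asymmetric} if $|\Aut(G)|=1$.

We work with the model of \cite{LMS}. It is a sequence of multigraphs
$G_1,G_2,\dots$, where $G_u$ has vertex set $[u]=\{1,\dots,u\}$. Write
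$\deg_u(r)$ for the degree of $r$ in $G_u$, and let $W_u=\sum_{r\le u}\deg_u(r)$.
The graph $G_1$ is the vertex $1$ with $m$ loops. To form $G_{u+1}$, the vertex
$u+1$ makes $m$ \emph{choices} in $[u]$ and is joined by one edge to each. Given
the past, these choices are independent, and each equals $r$ with probability
\[
    \frac{\deg_u(r)}{W_u}.
\]
The law of $G_n$ is denoted by $\PA(m;n)$. If a loop contributes two to the
degree, then $W_u=2mu$, which is the normalization in \cite{LMS}. If it
contributes one, then $W_u=2mu-m$. The proof covers both conventions.

\begin{theorem}[Asymmetry of preferential attachment graphs]
\label{th-main}
Fix $m\ge3$ and let $G_n\sim\PA(m;n)$. Then
\[
    P(|\Aut(G_n)|>1)=O\big(n^{-1/2}(\log n)^{3m+2}\big).
\]
In particular, this probability is $O(n^{-\delta})$ for every $\delta<1/2$.
\end{theorem}

\begin{remark}
Theorem~1 of \cite{LMS} is the last assertion for some unspecified $\delta>0$.
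The structural entropy estimate of \cite{LMS} uses asymmetry through the bound
$\E[\log|\Aut(G_n)|]=o(n)$. Since $|\Aut(G_n)|\le n!$, Theorem~\ref{th-main}
gives $\E[\log|\Aut(G_n)|]=O(n^{1/2}(\log n)^{3m+3})$.
\end{remark}

\section{Results on the Degree Sequence}
\label{sec-degrees}

From now on $n\ge2$, logarithms are natural, and all constants, including those
in $O(\cdot)$, depend only on $m$. Let $\cF_u$ be the $\sigma$-field generated by
the ordered choices of the vertices up to $u$. Since $m/W_v=1/(2v)+O(v^{-2})$,
we have
\begin{equation}
\label{eq-harmonic}
    \sum_{v=a}^{b-1}\frac{m}{W_v}=\frac12\log\frac ba+O(1)
    \qquad (1\le a\le b).
\end{equation}

The first estimate is standard; a similar one is quoted in \cite{LMS} from
\cite{FriezeKaronski}. We prove it by the well-known method of rising factorial
moments, used for example in \cite{FFF,Mori}.

\begin{lemma}[Upper bound on all degrees]
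\label{lem-tail}
There is $\lambda=O(\log n)$ such that, with probability at least $1-1/n$,
\[
    \deg_u(r)\le\lambda\sqrt{u/r}\qquad\text{for all }1\le r\le u\le n.
\]
\end{lemma}

\begin{proof}
Let $k=\lceil3\log n\rceil$ and $f(x)=x(x+1)\cdots(x+k-1)$, so that
$f(x+1)=(1+k/x)f(x)$. Fix $r$, and insert the edges of a vertex $v+1>r$ one at a
time. If the current degree of $r$ is $x$, the next edge goes to $r$ with
probability $\deg_v(r)/W_v\le x/W_v$. Thus each edge multiplies the expected value
of $f$ by at most $1+k/W_v$. As $\deg_r(r)\le2m$, it follows from
(\ref{eq-harmonic}) that
\[
    \E\big[\deg_u(r)^k\big]\le\E\big[f(\deg_u(r))\big]
    \le(2m+k)^k\exp\Big(k\sum_{v=r}^{u-1}\frac m{W_v}\Big)
    \le\big(Ck\sqrt{u/r}\big)^k
\]
for a constant $C$. Put $\lambda=eCk$. By Markov's inequality, each of the at most
$n^2$ required bounds fails with probability at most $e^{-k}\le n^{-3}$.
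\end{proof}

The second estimate is the heart of the proof. To see the idea, suppose that a
single choice is made and the total degree is $W$. A pair of degrees can reach
$(x,y)$ only from $(x-1,y)$, $(x,y-1)$ or $(x,y)$, and the three transition
probabilities sum to
\begin{equation}
\label{eq-single}
    \frac{x-1}{W}+\frac{y-1}{W}+\Big(1-\frac{x+y}{W}\Big)=1-\frac2W,
\end{equation}
whatever $x$ and $y$ are. Hence the largest point probability shrinks by this
factor. The same cancellation occurs in the classical induction showing that
P\'olya's urn has a uniformly distributed composition. For $m$ simultaneous
choices it still holds to first order.

\begin{lemma}[Point probabilities of two degrees]
\label{lem-point}
Uniformly over $2\le s<t\le n$ and all integers $x,y$,
\[
    P\big(\deg_n(s)=x,\ \deg_n(t)=y\mid\cF_t\big)=O(t/n).
\]
\end{lemma}

\begin{proof}
Condition on $\cF_t$. For $u\ge t$, let $\pi_u(x,y)$ be the probability that
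$(\deg_u(s),\deg_u(t))=(x,y)$, and let $M_u=\max_{x,y}\pi_u(x,y)$. For $i,j\ge0$
with $i+j\le m$, define the polynomials
\[
    b_{ij}(p,q)=\frac{m!}{i!\,j!\,(m-i-j)!}\,p^iq^j(1-p-q)^{m-i-j}.
\]
These are the trinomial probabilities. They are nonnegative on the triangle
$T=\{p,q\ge0,\ p+q\le1\}$ and satisfy
\begin{equation}
\label{eq-trinomial}
    \sum_{i,j}b_{ij}=1,\qquad\sum_{i,j}i\,b_{ij}=mp,\qquad\sum_{i,j}j\,b_{ij}=mq.
\end{equation}

Fix $u\ge t$ and a pair $(x,y)$ with $\pi_{u+1}(x,y)>0$. Put $h=1/W_u$, $p=xh$
and $q=yh$. Splitting according to the numbers $i$ and $j$ of times that $u+1$
chooses $s$ and $t$, we get
\[
    \pi_{u+1}(x,y)=\sum_{i,j}\pi_u(x-i,y-j)\,b_{ij}(p-ih,q-jh).
\]
All degrees are at least $m$. Therefore $x,y\ge m$, and, as the vertices $1$ and
$u+1$ differ from $s$ and $t$, also $x+y\le W_{u+1}-2m=W_u$. So every point
$(p-ih,q-jh)$ lies in $T$, where the $b_{ij}$ are nonnegative and have bounded
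second derivatives. Taylor's formula and (\ref{eq-trinomial}) now give
\begin{align*}
    \frac{\pi_{u+1}(x,y)}{M_u}
    &\le\sum_{i,j}b_{ij}(p-ih,q-jh)\\
    &=\sum_{i,j}b_{ij}(p,q)
      -h\frac{\partial}{\partial p}\sum_{i,j}i\,b_{ij}(p,q)
      -h\frac{\partial}{\partial q}\sum_{i,j}j\,b_{ij}(p,q)+O(h^2)\\
    &=1-2mh+O(h^2).
\end{align*}
Hence $M_{u+1}\le M_u\exp(-2m/W_u+O(u^{-2}))$. Since $M_t=1$, multiplying these
inequalities for $t\le u<n$ and using (\ref{eq-harmonic}) yields $M_n=O(t/n)$.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

Call two vertices $s,t$ with $2\le s<t\le n$ \emph{twins} if they make the same
$m$ choices, up to order, and $\deg_n(s)=\deg_n(t)$.

We first check, as in \cite{LMS}, that a nontrivial automorphism $\sigma$ of $G_n$
produces twins. Let $s$ be the smallest vertex moved by $\sigma$, and let
$t=\sigma(s)$. Then $t>s$, and $s\ge2$ because only the vertex $1$ has loops.
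Every $r<s$ is fixed by $\sigma$, so $r$ is joined to $t$ by as many edges as to
$s$. This accounts for all $m$ choices of $s$, and therefore for all $m$ choices
of $t$. Since $\sigma$ also preserves degrees, $s$ and $t$ are twins.

It remains to show that twins are unlikely. Take $\lambda$ from
Lemma~\ref{lem-tail}, and let $\cE_u\in\cF_u$ be the event that
$\deg_u(r)\le\lambda\sqrt{u/r}$ for all $r\le u$. For $u\ge2$ we have
$W_{u-1}\ge u$. So, on $\cE_{u-1}$ and given $\cF_{u-1}$, each choice of $u$
equals a given $r<u$ with probability
\begin{equation}
\label{eq-choice}
    \frac{\deg_{u-1}(r)}{W_{u-1}}\le\frac{\lambda}{\sqrt{ur}}.
\end{equation}

Suppose that $\cE_1,\dots,\cE_n$ all hold and that $s<t$ are twins. Then there are
$r_1,\dots,r_m\in[s-1]$ and a positive integer $d\le\lambda\sqrt{n/t}$ for which
the following three events occur:
\begin{itemize}
\item[(i)] $\cE_{s-1}$ holds and $s$ chooses $r_1,\dots,r_m$ in this order;
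\item[(ii)] $\cE_{t-1}$ holds and $t$ chooses $r_1,\dots,r_m$ in some order;
\item[(iii)] $\deg_n(s)=\deg_n(t)=d$.
\end{itemize}
Fix $s,t,r_1,\dots,r_m,d$. Event (i) belongs to $\cF_s\subseteq\cF_{t-1}$, and
event (ii) belongs to $\cF_t$. We bound the probability of (iii) given $\cF_t$ by
Lemma~\ref{lem-point}, and those of (ii) given $\cF_{t-1}$ and of (i) given
$\cF_{s-1}$ by (\ref{eq-choice}). Thus all three occur with probability at most
\[
    \prod_{i=1}^m\frac{\lambda}{\sqrt{sr_i}}\cdot
    m!\prod_{i=1}^m\frac{\lambda}{\sqrt{tr_i}}\cdot O\Big(\frac tn\Big)
    =O\Big(\frac{\lambda^{2m}}{(st)^{m/2}\,r_1\cdots r_m}\cdot\frac tn\Big).
\]
Summing over each $r_i$ contributes a factor $O(\log n)$, and there are at most
$\lambda\sqrt{n/t}$ values of $d$. Adding the probability that some $\cE_u$ fails,
we obtain
\[
    P(|\Aut(G_n)|>1)\le\frac1n+
    O\Big(\frac{\lambda^{2m+1}(\log n)^m}{\sqrt n}\Big)
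    \sum_{s=2}^n\frac1{s^{m/2}}\sum_{t=2}^n\frac1{t^{(m-1)/2}}.
\]
As $m\ge3$, the sum over $s$ is $O(1)$ and the sum over $t$ is $O(\log n)$. With
$\lambda=O(\log n)$, the right-hand side is $O(n^{-1/2}(\log n)^{3m+2})$.\qed

\section{Conclusion and Further Work}

Asymmetry for $m\ge3$ follows from a first moment count of twins. The hypothesis
on $m$ matters only in the last two sums, whose product for $m=2$ would be of order
$\sqrt n\log n$. The count must fail in that case, in view of \cite{MJKS}.

The same bound holds when the degrees of $1,\dots,u$ are updated after each choice
of $u+1$. The proof of Lemma~\ref{lem-tail} needs no change. In
Lemma~\ref{lem-point}, one applies the exact identity (\ref{eq-single}) to each
choice, with $W=W_u,\dots,W_u+m-1$, in place of Taylor's formula. In
(\ref{eq-choice}), $\lambda$ becomes $2\lambda$, since the $m$ edges of one vertex
can at most double a degree.

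We do not expect the exponent $1/2$ to be optimal, because the proof discards
everything about the later neighbors of a vertex except their number. A heuristic
count of twins of degree $m$, which can always be exchanged by an automorphism,
suggests that the probability of symmetry is $n^{2-m+o(1)}$. We leave this as an
open question.

\end{document}
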